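\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\pff}{p_c^{\mathrm{ff}}}
\newcommand{\pvac}{p_c^{\mathrm{vac}}}
\newcommand{\psite}{p_c^{\mathrm{site}}}
\newcommand{\tail}{\overline{\Phi}}

\begin{document}

\title[The critical density in high dimension]{Free field level sets and the vacant set in high dimension: the critical density}
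\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two strongly correlated percolation models on $\Z^d$: the set where the lattice free field exceeds a given level, and the vacant set of random interlacements. For both, the density of open sites at the critical point was known to be $d^{-1+o(1)}$ as $d\to\infty$. We prove that it is asymptotic to $1/(2d)$, as in Kesten's theorem for independent percolation, and we compute the correction due to the correlations. For the free field and for the vacant set respectively,
\begin{equation*}
\pff=\frac1{2d}-\frac{\log d}{2d^2}+\frac{\log\log d}{4d^2}+O(d^{-2}),
\qquad
\pvac=\frac1{2d}-\frac{\log d}{2d^2}+O(d^{-2}).
\end{equation*}
In particular, in high dimension both models percolate at a strictly lower density than Bernoulli site percolation. The proof compares the open set with a Bernoulli set, as Giacomin and Lacoin did for high peaks of the free field in disordered pinning.
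\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Correlations and percolation thresholds: an overview, up to the free field case}

The location of a critical point depends on the details of a model and can rarely be computed. High dimension is one of the few regimes in which it can. For Bernoulli site percolation on $\Z^d$, counting paths gives $\psite\ge 1/(2d-1)$, and Kesten \cite{Kesten} proved that this bound is asymptotically exact (see also \cite{BK}). The lace expansion later produced further terms, first for bonds \cite{HS} and then for sites \cite{HM}:
\begin{equation}\label{eq:site}
\psite=\frac1{2d}+\frac5{8d^2}+O(d^{-3}).
\end{equation}

Two questions arise when the sites are no longer independent. Is the critical density still asymptotic to $1/(2d)$? And in which direction do the correlations move it? The usual answer to the second question is that positive correlations help clusters to form, so that the threshold should go down. This does not follow from correlation inequalities. They make each given path more likely to be open, but percolation asks for one open path among many.

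The standard test cases are the level sets of the lattice free field \cite{BLM} and the vacant set of random interlacements \cite{Sz10}. In both, the correlations are positive and decay like $|x|^{2-d}$, so they are not summable. The independence and the BK inequality on which the proofs of \eqref{eq:site} rest are not available. For these two models we do the following.
\begin{enumerate}
\item We show that Kesten's asymptotics holds, and we determine the critical density up to an error $O(d^{-2})$.
\item We deduce that in high dimension the correlations strictly lower the threshold.
\end{enumerate}

\subsection{The ingredients: Green function, free field and interlacements}

Let $P$ be the transition operator of the simple random walk $(X_j)_{j\ge0}$ on $\Z^d$, $d\ge3$. Let $G=\sum_{k\ge0}P^k$ be its Green function and $g=G(0,0)$. For $S\subset\Z^d$ we set
\begin{equation}
K(x,y):=\frac{G(x,y)}g\,\ind_{\{x\ne y\}},\qquad K_S(x):=\sum_{y\in S}K(x,y).
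\end{equation}
For $x\neq y$, $K(x,y)$ is the probability that the walk started at $x$ visits $y$. It is largest when $x$ and $y$ are neighbors, and then it equals $\rho:=1-1/g$. Since $P^2(0,0)=1/(2d)$, Lemma~\ref{th:green}(i) gives
\begin{equation}\label{eq:rho}
g=1+\frac1{2d}+O(d^{-2}),\qquad \rho=\frac1{2d}+O(d^{-2}).
\end{equation}

The \emph{free field} $(\varphi_x)_{x\in\Z^d}$ is the centered Gaussian field with covariance $G$. We write $\cN$ for a standard Gaussian variable and $\tail(t)=\bbP(\cN\ge t)$. We will use several times that
\begin{equation}\label{eq:mills}
t\mapsto \tail(t)\,e^{t^2/2}\quad\text{is decreasing on }[0,\infty).
\end{equation}

The \emph{vacant set} $\cV^u$ of random interlacements at level $u>0$ is the random subset of $\Z^d$ such that
\begin{equation}\label{eq:vac}
\bbP(S\subset\cV^u)=e^{-u\capa(S)}\qquad\text{for every finite }S.
\end{equation}
The sets $\cV^u$ can be coupled so as to decrease with $u$. The capacity is given by
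\begin{equation}\label{eq:cap}
\capa(S)=\max_{\nu}\Big\{2\sum_{x}\nu(x)-\sum_{x,y}\nu(x)G(x,y)\nu(y)\Big\},
\end{equation}
where $\nu$ ranges over the functions supported in $S$. The maximizer is the equilibrium measure $e_S$, which takes values in $[0,1]$. Capacity is submodular: $\capa(S\cup\{x\})-\capa(S)$ is non-increasing in $S$. These facts are classical, see for instance \cite{DRS}.

\subsection{The two percolation models}

The set of open sites $\cE$ is either $\{x:\varphi_x\ge h\}$ or $\cV^u$. We denote its density by $p=\bbP(0\in\cE)$ and we use a second parameter $\theta$, which is a function of $p$:
\begin{equation}
\begin{aligned}
&\text{free field:}&& p=\tail(h/\sqrt g),&&\theta=h^2/(2g),\\
&\text{vacant set:}&& p=e^{-u/g},&&\theta=u/g.
\end{aligned}
\end{equation}
Let $h_*$ and $u_*$ be the infima of the values of $h$ and $u$ for which $\cE$ has almost surely no infinite connected component. The corresponding values of $p$ are the \emph{critical densities} $\pff$ and $\pvac$.

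Both transitions are non-trivial for every $d\ge3$ \cite{BLM,RS,Sz10,SS}, and both are sharp \cite{DGRS,DGRST}. It is also known that $0<h_*\le\sqrt{2u_*}$ \cite{DPR,Lupu}. In high dimension, Sznitman \cite{Sz11a,Sz11b} for the vacant set, and then Drewitz and Rodriguez \cite{DR} for the free field, proved that
\begin{equation}\label{eq:known}
u_*=(1+o(1))\log d,\qquad h_*=(1+o(1))\sqrt{2\log d}.
\end{equation}
To our knowledge these are the best estimates available. They say that both critical densities are $d^{-1+o(1)}$, and they leave open even whether these densities are of order $1/d$. The inequality $\pff<\psite$ is expected, and it is supported by simulations for $d=3$ \cite{ML} (see also the introduction of \cite{DPR}). We are not aware of a proof in any dimension.

\subsection{The main results}

\begin{theorem}\label{th:main}
As $d\to\infty$,
\begin{equation}\label{eq:main}
\pff=\frac1{2d}-\frac{\log d}{2d^2}+\frac{\log\log d}{4d^2}+O(d^{-2}),
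\qquad
\pvac=\frac1{2d}-\frac{\log d}{2d^2}+O(d^{-2}).
\end{equation}
\end{theorem}

By \eqref{eq:rho} and the Gaussian tail asymptotics, this sharpens \eqref{eq:known} to
\begin{equation}\label{eq:levels}
u_*=\log(2d)+\frac{3\log d}{2d}+O(1/d),\qquad h_*^2=2\log d-\log\log d-\log\pi+o(1).
\end{equation}
Our second result follows at once from \eqref{eq:main} and from $\psite\ge1/(2d-1)$.

\begin{theorem}\label{th:strict}
There exists $d_0$ such that for every $d\ge d_0$
\begin{equation}
\pvac<\pff<\frac1{2d}<\psite .
\end{equation}
\end{theorem}

Theorem~\ref{th:main} is the combination of two bounds, which we prove for both models together. Throughout the proofs we assume
\begin{equation}\label{eq:range}
\frac1{4d}\le p\le\frac1d,\qquad\text{and we set}\qquad \lambda:=2d\,p\,e^{\theta/d}.
\end{equation}
Propositions~\ref{th:sub} and \ref{th:super} give a constant $A$ such that, for large $d$, there is no percolation if $\lambda\le e^{-A/d}$ and there is percolation if $\lambda\ge e^{A/d}$. In the range \eqref{eq:range} we have $\theta=\theta_d+O(1)$, where $\theta_d=\log d$ for the vacant set and $\theta_d=\log d-\frac12\log\log d$ for the free field. By monotonicity in $p$, the critical density is therefore $(2d)^{-1}\exp(-\theta_d/d+O(1/d))$. This is \eqref{eq:main}.

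\subsection{Discussion, related work and plan of the paper}

\subsubsection{The mechanism and an outline of the proofs}
Our guiding heuristic, that high peaks are almost Bernoulli, is that of the analysis by Giacomin and Lacoin \cite{GL} of the free field pinned by a disordered substrate. In that problem the field meets the substrate only where it falls in a window at height about $\sqrt{2g\log(1/p)}$, with $p$ small. They find the sharp constant in the free energy by taking a Bernoulli set of density $p$ as a benchmark, and by showing that the high peaks of the field match it. (For the asymptotic independence of the peaks see also \cite{CCH}.) Their argument has three parts.
\begin{itemize}
\item The computation is done on a scale that is a power of $1/p$, beyond which the correlations are a small perturbation.
\item Configurations with too many contacts close together are discarded before a second moment is taken.
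\item The remaining dependence is handled by adding sites one at a time and bounding conditional densities.
\end{itemize}

Near the threshold in high dimension, the open set is again a sparse set of peaks, now with $p\approx1/(2d)$, and parts of our proof resemble these steps. The estimates of \cite{GL} are for fixed $d$, so ours are proved from scratch. One difference is that the correlation between two peaks, an error term in \cite{GL}, is here the object of interest. The comparison with the Bernoulli set takes the form
\begin{equation}\label{eq:heur}
\bbP(S\subset\cE)\approx p^{|S|}\exp\Big(\theta\sum_{x\in S}K_S(x)\Big).
\end{equation}
Along a typical path only consecutive sites contribute, so that $K_S(x)\approx1/d$. The expected number of typical open paths then grows by a factor $\lambda$ at each step, and the threshold should be at $\lambda=1$.

One cannot simply count all open paths. The cost of opening a large cube is governed by its capacity and not by its volume, so that long folded paths dominate the count. For the lower bound on the critical density we count only paths of length $d^3$. We then pass to large scales with the tree embeddings of Sznitman \cite{Sz12}, used directly with a first moment as in R\'ath \cite{Rath}. For the upper bound we take a second moment over a family of paths that never fold. The second moment method for random paths goes back to an argument of Kesten presented in \cite{CD}, see also \cite{BPP}. Oriented paths, which are used there, would lose a factor $2$ in the density, whereas we can only afford a factor $1+O(1/d)$.

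\subsubsection{Comparison with the regular tree}
On the tree of degree $D$, Teixeira \cite{Teix} proved that $u_*=D(D-1)(D-2)^{-2}\log(D-1)$. For $D=2d$ this agrees with \eqref{eq:levels} up to $O(1/d)$. The loops of the lattice therefore matter less than the correlations, by a factor of order $\log d$.

\subsubsection{Open problems}
The dimension $d_0$ that comes out of the proof is large, and we do not estimate it. The inequality $\pff<\psite$ remains open in low dimension. We also do not identify the coefficients of $d^{-2}$ in \eqref{eq:main}.

\subsubsection{Plan of the paper and conventions}
Sections~\ref{sec:LB} and \ref{sec:UB} contain the lower and the upper bound on the critical density. They are independent of each other. The Green function estimates are in the Appendix.

We always assume \eqref{eq:range} and that $d$ is large enough. In particular $\frac23\log d\le\theta\le\log(4d)$. Constants $C$ do not depend on $d$ or $p$ and may change from line to line. Paths are nearest-neighbor paths, and we identify a path with its set of vertices when convenient.

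\section{Proof of Theorem \ref{th:main}: Lower bound on the critical density}\label{sec:LB}

The result of this section is the following.

\begin{proposition}\label{th:sub}
There exists $A>0$ such that, for $d$ large and $\lambda\le e^{-A/d}$, the set $\cE$ has almost surely no infinite connected component.
\end{proposition}

The model enters only through one half of \eqref{eq:heur}, which holds for an arbitrary set of sites.

\begin{proposition}\label{th:product}
For every finite $S\subset\Z^d$,
\begin{equation}\label{eq:product}
\bbP(S\subset\cE)\le p^{|S|}\exp\Big((\theta+2)\sum_{x\in S}K_S(x)+C\log d\sum_{x\in S}K_S(x)^2\Big).
\end{equation}
\end{proposition}

We call a path \emph{induced} if it is self-avoiding and two of its vertices are neighbors only when they are consecutive. For short induced paths, folding does not pay.

\begin{lemma}\label{th:count}
Let $n=d^3$ and let $\mathcal I$ be the set of induced paths $\gamma=(\gamma_1,\dots,\gamma_n)$ with a given starting point. Then
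\begin{equation}\label{eq:squares}
\sum_{x\in\gamma}K_\gamma(x)^2\le Cn\Big(\frac{\log d}d\Big)^2\qquad\text{for every }\gamma\in\mathcal I,
\end{equation}
and
\begin{equation}\label{eq:count}
\sum_{\gamma\in\mathcal I}\exp\Big((\theta+2)\sum_{x\in\gamma}K_\gamma(x)\Big)\le(2d)^n e^{(\theta+C)n/d}.
\end{equation}
\end{lemma}

We first show how these two statements give the proposition.

\begin{proof}[Proof of Proposition \ref{th:sub}]
Set $n=d^3$ and $L_k=20^kn$. Let $B(z,L)$ be the closed $\ell^\infty$ ball. For $z\in L_k\Z^d$, let $\cA_k(z)$ be the event that an open path joins $B(z,L_k)$ to the complement of $B(z,2L_k)$. By translation invariance it suffices to prove that $\bbP(\cA_k(0))\to0$ as $k\to\infty$.

Let $k\ge1$. A path realizing $\cA_k(z)$ contains points $x'$ and $x''$ at $\ell^\infty$ distance $25L_{k-1}$ and $35L_{k-1}$ from $z$. Choose $z',z''\in L_{k-1}\Z^d$ within distance $L_{k-1}$ of $x'$ and $x''$. Then $\cA_{k-1}(z')$ and $\cA_{k-1}(z'')$ both occur, and
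\[
z',z''\in B(z,36L_{k-1}),\qquad |z'-z''|_\infty\ge8L_{k-1}.
\]
There are at most $73^d$ choices for each of $z'$ and $z''$. The balls $B(z',2L_{k-1})$ and $B(z'',2L_{k-1})$ are contained in $B(z,2L_k)$.

By iteration, on $\cA_k(0)$ there is a binary tree of centers with $2^k$ leaves such that $\cA_0(z)$ occurs at each leaf $z$. The number of possible trees is at most $(73^{2d})^{2^k}$. If the last common ancestor of two leaves is at scale $L_j$, then the balls of radius $2n$ around them are at distance at least $4L_{j-1}$. For each $j\in\{1,\dots,k\}$, a given leaf is in this relation with $2^{j-1}$ other leaves.

At each leaf $z$, a shortest path realizing $\cA_0(z)$ is induced. Its first $n$ vertices form an open induced path that starts in $B(z,n)$ and stays in $B(z,2n)$. Fix a tree and one such path for each leaf, and let $S$ be the union of these $2^k$ paths. If $x$ belongs to the path $\gamma$, Lemma~\ref{th:green}(iii) gives
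\[
K_S(x)\le K_\gamma(x)+\sum_{j\ge1}2^{j-1}n\cdot Cd\,L_{j-1}^{-6}\le K_\gamma(x)+d^{-2}.
\]
By \eqref{eq:product} and \eqref{eq:squares} we get
\[
\bbP(S\subset\cE)\le\prod_\gamma p^n\exp\Big((\theta+2)\sum_{x\in\gamma}K_\gamma(x)+\frac nd\Big),
\]
where the product is over the $2^k$ paths. We sum over the paths with \eqref{eq:count}, then over their starting points and over the trees:
\[
\bbP(\cA_k(0))\le\Big(73^{2d}(2n+1)^d\lambda^ne^{Cn/d}\Big)^{2^k}.
\]
Take $A=C+1$, with $C$ the constant in this last bound. Then $\lambda^ne^{Cn/d}\le e^{-d^2}$, and the quantity in parentheses is smaller than $1/2$ for $d$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:product}]
For the vacant set, the choice $\nu=\ind_S/g$ in \eqref{eq:cap} gives $g\capa(S)\ge|S|-\sum_{x\in S}K_S(x)$. Then \eqref{eq:product} follows from \eqref{eq:vac}.

For the free field put $\phi=\varphi/\sqrt g$ and $a=h/\sqrt g$, so that $\theta=a^2/2$. We discard the crowded sites and keep $S'=\{x\in S:K_S(x)\le1/2\}$. With $\Sigma:=\sum_{x\in S}K_S(x)^2$ we have $|S\setminus S'|\le4\Sigma$.

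The covariance matrix of $\phi$ on $S'$ is $I+M$, where $M$ is the restriction of $K$ to $S'$. The matrix $M$ is symmetric, with non-negative entries, zero trace and row sums at most $1/2$. Its spectrum is thus in $[-1/2,1/2]$, and
\[
\log\det(I+M)\ge\operatorname{tr}(M-M^2)\ge-\Sigma .
\]
Moreover $(I+M)^{-1}\ge I-M$ as quadratic forms, and $2t_xt_y\le t_x^2+t_y^2$. Hence for $t\in\mathbb R^{S'}$
\[
\langle t,(I+M)^{-1}t\rangle\ge\sum_{x\in S'}(1-K_S(x))\,t_x^2 .
\]
The density of $\phi$ on $S'$ is therefore bounded by a product, and
\[
\bbP(S\subset\cE)\le e^{\Sigma/2}\prod_{x\in S'}p\,\bbE\Big[e^{K_S(x)\cN^2/2}\,\Big|\,\cN\ge a\Big].
\]
By \eqref{eq:mills}, conditionally on $\cN\ge a$ the variable $\cN^2/2-\theta$ is stochastically smaller than a standard exponential variable. The expectation above is then at most $e^{\theta K_S(x)}/(1-K_S(x))\le e^{(\theta+2)K_S(x)}$. We conclude by noting that $p^{|S'|}\le p^{|S|}(4d)^{4\Sigma}$.
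\end{proof}

\begin{proof}[Proof of Lemma \ref{th:count}]
Since $\gamma$ is induced, $P\ind_\gamma\le1/d$ on $\gamma$. Hence $K_\gamma\le1/d+P^2G\ind_\gamma$ on $\gamma$, and \eqref{eq:squares} follows from Lemma~\ref{th:green}(iv).

Let $s_j$ be the number of indices $i<j$ with $|\gamma_i-\gamma_j|_1=2$. For $x\ne y$ we have $K(x,y)\le(P+P^2+P^3G)(x,y)$, and $P^2(x,y)\le(2d^2)^{-1}\ind_{\{|x-y|_1=2\}}$. By the Cauchy--Schwarz inequality and Lemma~\ref{th:green}(iv),
\begin{equation}\label{eq:three}
\sum_{x\in\gamma}K_\gamma(x)\le\frac nd+\frac1{d^2}\sum_{j=1}^ns_j+Cn\Big(\frac{\log d}d\Big)^{3/2}.
\end{equation}
We bound $s_j$ in two ways. First, $s_j\le(2d)^2P^2G\ind_\gamma(\gamma_j)$, so that $\sum_js_j^2\le Cnd^2(\log d)^2$. Second, let $b_j$ be the number of neighbors of $\gamma_j$ that are adjacent to one of $\gamma_1,\dots,\gamma_{j-1}$. If $\gamma_i=\gamma_j+e+e'$ with $i<j$ and unit vectors $e,e'$, then both $\gamma_j+e$ and $\gamma_j+e'$ are counted in $b_j$. Hence $s_j\le b_j^2$.

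Every $s\ge0$ satisfies $s\le d^{3/4}\sqrt s+d^{-3/2}s^2$. Therefore
\[
\frac1{d^2}\sum_js_j\le d^{-5/4}\sum_jb_j+Cnd^{-3/2}(\log d)^2 .
\]
Inserting this in \eqref{eq:three} and using $\theta\le\log(4d)$, we get for $d$ large
\[
(\theta+2)\sum_{x\in\gamma}K_\gamma(x)\le(\theta+C)\frac nd+\sum_{j=1}^n\frac{b_j}{2d}.
\]
Now $b_j$ is determined by $\gamma_1,\dots,\gamma_j$, and an induced path has at most $2d-b_j\le2d\,e^{-b_j/(2d)}$ choices for $\gamma_{j+1}$. Summing over $\gamma_n,\gamma_{n-1},\dots,\gamma_2$ in this order gives
\[
\sum_{\gamma\in\mathcal I}\ \prod_{j=1}^ne^{b_j/(2d)}\le e\,(2d)^{n-1}.
\]
This proves \eqref{eq:count}.
\end{proof}

\section{Proof of Theorem \ref{th:main}: Upper bound on the critical density}\label{sec:UB}

\begin{proposition}\label{th:super}
There exists $A>0$ such that, for $d$ large and $\lambda\ge e^{A/d}$, the origin belongs to an infinite connected component of $\cE$ with positive probability.
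\end{proposition}

We outline the argument in Section~\ref{sec:sketch} and prepare the correlation estimates in Section~\ref{sec:onebyone}. The proof is in Section~\ref{sec:steps}.

\subsection{Outline of the proof of Proposition \ref{th:super}}\label{sec:sketch}

We bound the second moment of a weighted count of open paths. This amounts to considering two independent random paths and rewarding each common site by a factor $w\approx p^{-1}e^{-\theta/d}=2d/\lambda$. Once the paths have met, they take a further step together with probability about $1/(2d)$. Each such step thus contributes a factor about $1/\lambda$, and the total weight of a common stretch is of order
\[
w\sum_{j\ge0}\lambda^{-j}=O(d^2/A).
\]
After they separate, the paths meet again with probability $O(d^{-2})$. The successive meetings then form a geometric series with ratio $O(1/A)$.

For this computation to hold uniformly, the paths must never fold, while keeping $2d-O(1)$ choices at almost every step. We build them from independent blocks of length about $d^2$, which are kept apart by a few oriented steps.

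\subsection{Adding sites one at a time}\label{sec:onebyone}

For the free field we keep the notation $\phi=\varphi/\sqrt g$ and $a=h/\sqrt g$. We retain only the sites where the field falls in a window, and set $\cE':=\{x:a\le\phi_x\le3a\}$. For the vacant set we let $\cE':=\cE$. In both cases $\cE'\subset\cE$, and for finite $S$ we put
\[
F(S):=\bbP(S\subset\cE')>0 .
\]

\begin{proposition}\label{th:onebyone}
There is a constant $C_0$ such that the following holds.
\begin{enumerate}
\item[(a)] If $S$ and $T$ are finite and disjoint, then
\[
F(S\cup T)\le F(S)F(T)\exp\Big(C_0\theta\sum_{x\in S}K_T(x)\Big).
\]
\item[(b)] If $S$ is finite, $x\notin S$ and $K_S(x)\le1/3$, then $F(S\cup\{x\})\ge\frac p2F(S)$. If moreover $x$ has a neighbor in $S$, then $F(S\cup\{x\})\ge p\,e^{(\theta-1)/d}F(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:rho} we have
\begin{equation}\label{eq:gain}
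\frac{2\rho\theta}{1+\rho}=\frac\theta d+O\Big(\frac{\log d}{d^2}\Big).
\end{equation}

\emph{The vacant set.} The choice $\nu=e_S+e_T$ in \eqref{eq:cap} gives
\[
\capa(S\cup T)\ge\capa(S)+\capa(T)-2g\sum_{x\in S}K_T(x),
\]
and (a) follows. By submodularity, $\capa(S\cup\{x\})-\capa(S)\le\capa(\{x\})=1/g$. If $y\in S$ is a neighbor of $x$, this increment is at most
\[
\capa(\{x,y\})-\capa(\{y\})=\frac1g\Big(1-\frac{2\rho}{1+\rho}\Big).
\]
Together with \eqref{eq:gain} this gives (b).

\emph{The free field.} Let $H_S$ be the hitting time of $S$ by the simple random walk, whose law started from $x$ we denote by $\mathsf P_x$. Put $\eta_S:=\mathsf P_x(H_S<\infty)\le K_S(x)$. By the Markov property of the field, the law of $\phi_x$ given $(\phi_y)_{y\in S}$ is, for $x\notin S$, Gaussian with mean and variance
\begin{equation}\label{eq:cond}
\mu_S=\mathsf E_x\big[\phi(X_{H_S});H_S<\infty\big],\qquad v_S=1-\mathsf E_x\big[K(X_{H_S},x);H_S<\infty\big].
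\end{equation}
In particular $1/2\le1-\rho\eta_S\le v_S\le1$.

To prove (a), let $S'\subset S$ and $x\in S\setminus S'$, and suppose that $\phi$ takes values in $[a,3a]$ on $S'\cup T$. The random variables in \eqref{eq:cond} for $S'$ and for $S'\cup T$ coincide unless the walk hits $T$. Therefore
\[
|\mu_{S'\cup T}-\mu_{S'}|\le3aK_T(x),\qquad|v_{S'\cup T}-v_{S'}|\le K_T(x).
\]
Consider the logarithm of the Gaussian density with mean $\mu\in[0,3a]$ and variance $v\in[1/2,1]$ at a point of $[a,3a]$. Its derivatives in $\mu$ and $v$ are bounded by $6a$ and $1+18a^2$. Conditioning also on $T$ thus multiplies the conditional density of $\phi_x$ on $[a,3a]$ by at most $\exp(C_0\theta K_T(x))$. We reveal the sites of $S$ one at a time, multiply these bounds and integrate over $[a,3a]^{S\cup T}$. This gives (a).

To prove (b), suppose that $\phi$ takes values in $[a,3a]$ on $S$. Since $\eta_S\le1/3$, we have $a\eta_S\le\mu_S\le a$. The conditional probability that $\phi_x\ge a$ is $\tail(b)$, where $b=(a-\mu_S)/\sqrt{v_S}\ge0$ satisfies
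\[
b^2\le a^2\,\frac{(1-\eta_S)^2}{1-\rho\eta_S}.
\]
The fraction decreases with $\eta_S$. It equals $1$ for $\eta_S=0$, and $1-2\rho/(1+\rho)$ for $\eta_S=\rho$. By \eqref{eq:mills}, $\tail(b)\ge p\,e^{(a^2-b^2)/2}\ge p$. If $x$ has a neighbor in $S$, then $\eta_S\ge\rho$, and $\tail(b)\ge p\,e^{2\rho\theta/(1+\rho)}$. Finally, the conditional probability that $\phi_x>3a$ is at most $\tail(2a)\le p\,e^{-3\theta}\le p\,d^{-2}$. We subtract this and use \eqref{eq:gain}.
\end{proof}

\subsection{Proof of Proposition \ref{th:super}}\label{sec:steps}

We call a quantity \emph{negligible} if it is $O(d^{-k})$ for every fixed $k$, uniformly in all the other parameters. We assume $A\ge130$. The value of $A$ is fixed in Step 4.

\subsubsection{Step 1: Choice of the paths}
We say that a path is \emph{straight} if
\begin{equation}
|\gamma_i-\gamma_j|_1\ge\min(|i-j|,22)\qquad\text{for all }i,j.
\end{equation}
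Set $m=d^2$, and let $e_1,\dots,e_d$ be the canonical basis. A \emph{piece} is a random path $(\gamma_0,\dots,\gamma_m)$ with an arbitrary starting point, built as follows. Each step is uniform among the vectors $\pm e_k$, $5\le k\le d$, such that the coordinate $k$ has not been used in the previous $59$ steps. We write $\bQ$ for the law of a piece and for the corresponding expectation, and $\cF_i=\sigma(\gamma_0,\dots,\gamma_i)$.

Any $\tau\le60$ consecutive steps of a piece produce a displacement of $\ell^1$ norm exactly $\tau$. Given the past, each step has probability at most $q:=1/(2(d-63))$. By conditioning at time $i+\tau-2k$ and using Lemma~\ref{th:green}(i), we get for every fixed $k$
\begin{equation}\label{eq:atoms}
\bQ(\gamma_{i+\tau}=y\,|\,\cF_i)\le C_kd^{-k}\qquad\text{for all }\tau\ge2k\text{ and all }y.
\end{equation}
An $\ell^1$ ball of radius $R$ has at most $(2d+1)^R$ points. Hence, by \eqref{eq:atoms} with $k=30$, a piece fails to be straight with probability at most $Cm^2(2d+1)^{21}d^{-30}\le1/2$.

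A \emph{block} is a piece conditioned to be straight, followed by $22$ steps in a direction that is chosen independently and uniformly among $e_1,\dots,e_4$. Let $\bP_x$ be the law of the concatenation of $N$ independent blocks, started at $x$. Paths in the support of $\bP_0$ are called \emph{admissible}.

The \emph{level} of a point is the sum of its first four coordinates. It is constant along a piece and increases by one at each of the other steps. So each level contains at most $m+1$ vertices of an admissible path.

Admissible paths are straight. Indeed, between two vertices of such a path, either the level increases by at least $22$, or at most one piece is involved. In the second case the two kinds of steps act on different coordinates, and their contributions to the distance add up.

\begin{lemma}\label{th:potential}
For every admissible path $\Gamma$, every $x\in\Z^d$ and every fixed integer $R\ge1$,
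\begin{equation}\label{eq:far}
\sum_{y\in\Gamma:\,|y-x|_1\ge R}G(x,y)\le C_R\,d^{(5-R)/2},\qquad\text{and}\qquad K_\Gamma(x)\le\frac Cd.
\end{equation}
\end{lemma}

\begin{proof}
For $|y-x|_1\ge R$, the geometric mean of the bounds (ii) and (iii) of Lemma~\ref{th:green} gives
\[
G(x,y)\le C_Rd^{(1-R)/2}(1+|x-y|_\infty)^{-3}.
\]
The levels of $x$ and $y$ differ by at most $4|x-y|_\infty$, and each level contains at most $d^2+1$ vertices of $\Gamma$. Summing over the levels gives the first bound. Since $\Gamma$ is straight, at most $21$ of its vertices are within $\ell^1$ distance $10$ of $x$. The first bound with $R=11$ then gives $K_\Gamma(x)\le21\rho+Cd^{-3}$.
\end{proof}

\subsubsection{Step 2: Reduction to a weighted walk}
Define
\[
Z:=\bE_0\left[\frac{\ind_{\{\gamma\subset\cE'\}}}{F(\gamma)}\right].
\]
Then $\bbE Z=1$, so that $\bbP(Z>0)\ge1/\bbE[Z^2]$. On $\{Z>0\}$ an open self-avoiding path with at least $N$ steps starts at the origin. It is therefore enough to bound, uniformly in $N$,
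\[
\bbE[Z^2]=\bE_0^{\otimes2}\left[\frac{F(\gamma\cup\Gamma)}{F(\gamma)F(\Gamma)}\right].
\]

Fix an admissible path $\Gamma$, and set
\begin{equation}
W(x):=\begin{cases}
w:=p^{-1}e^{(1-\theta)/d}&\text{ if }x\in\Gamma,\\
\exp(C_0\theta K_\Gamma(x))&\text{ if }x\notin\Gamma.
\end{cases}
\end{equation}
We apply Proposition~\ref{th:onebyone}(a) to $S=\gamma\setminus\Gamma$ and $T=\Gamma$. We then rebuild $\gamma$ from $\gamma\setminus\Gamma$ by adding the vertices of $\gamma\cap\Gamma$ in the order in which $\gamma$ visits them. Each of them, except the origin, has a neighbor that is already present, namely its predecessor on $\gamma$. Since $K_\gamma\le1/3$ by \eqref{eq:far}, Proposition~\ref{th:onebyone}(b) applies at each addition. We obtain
\begin{equation}\label{eq:ratio}
\frac{F(\gamma\cup\Gamma)}{F(\gamma)F(\Gamma)}\le\frac2p\prod_{j\ge1}W(\gamma_j).
\end{equation}

Let us record some properties of $W$. Off $\Gamma$, \eqref{eq:far} gives $W-1\le C\theta K_\Gamma\le C(\log d)/d$. On $\Gamma$ we have $d/2\le w=2d\,e^{1/d}/\lambda\le2d$. With $U(x):=\sum_{y\in\Gamma}G(x,y)$ it follows that, everywhere,
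\begin{equation}\label{eq:WU}
1\le W\le2d,\qquad W-1\le2d\,U,\qquad U\le C.
\end{equation}
The assumption $\lambda\ge e^{A/d}$ enters through
\begin{equation}\label{eq:wq}
wq\le e^{(1-A)/d}\frac d{d-63}\le e^{-A/(2d)}.
\end{equation}

The central estimate concerns a single piece. Its proof is postponed to Step 4.

\begin{lemma}\label{th:piece}
If the constant $A$ is large enough, then for every admissible $\Gamma$, every starting point and every $0\le i\le m$,
\begin{equation}\label{eq:piece1}
\bQ\Big[\prod_{j=i+1}^mW(\gamma_j)\,\Big|\,\cF_i\Big]\le d^C,
\end{equation}
and
\begin{equation}\label{eq:piece2}
\sup_{y}\ \bQ\Big[\prod_{j=1}^mW(\gamma_j)\,;\,\gamma_m=y\Big]\quad\text{is negligible.}
\end{equation}
\end{lemma}

\subsubsection{Step 3: From one block to many}
Let $x_k$ be the starting point of the $k$-th block. Let $\Xi_k$ be the product of $W$ over the vertices of this block other than $x_k$. The law of a block is at most twice its law without the conditioning, and its last $22$ steps contribute a factor at most $(2d)^{22}$. Hence Lemma~\ref{th:piece} gives
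\begin{equation}\label{eq:block}
\sup_x\bE_x[\Xi_1]\le d^C,\qquad\text{and}\qquad\sup_{x,y}\bE_x[\Xi_1;x_2=y]\ \text{ is negligible.}
\end{equation}
Next, with indices running over the first block, write
\[
\Xi_1-1=\sum_j(W(\gamma_j)-1)\prod_{i>j}W(\gamma_i).
\]
We remove the conditioning at the cost of a factor $2$, and we use \eqref{eq:WU} and \eqref{eq:piece1}. This yields a probability measure $\nu$ on $\Z^d$, which does not depend on $x$, such that
\begin{equation}\label{eq:excess}
\bE_x[\Xi_1-1]\le d^C\sum_z\nu(z)U(x+z).
\end{equation}

Let $M:=\sup_x\bE_x[\Xi_1\cdots\Xi_N]$, which is finite. For $k\ge2$ let
\[
\varepsilon_k:=\sup_{x,z}\bE_x[\Xi_1U(x_k+z)].
\]
We have
\[
\Xi_1\cdots\Xi_N=\Xi_1+\sum_{k=2}^N\Xi_1(\Xi_k-1)\,\Xi_{k+1}\cdots\Xi_N .
\]
The blocks are independent and $W\ge1$. Therefore \eqref{eq:block} and \eqref{eq:excess} give
\begin{equation}\label{eq:M}
M\le d^C+M\,d^C\sum_{k=2}^N\varepsilon_k .
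\end{equation}
We now bound $\varepsilon_k$ in two ways.

\emph{First bound.} Since $x_k-x_2$ is independent of the first block, $\varepsilon_k\le\varepsilon_2$. Fix $R$. The level of $x_2+z$ is deterministic. At most $2R(m+1)(2d+1)^R$ points of this level are at $\ell^1$ distance less than $R$ from $\Gamma$. By \eqref{eq:WU} and \eqref{eq:block}, their contribution to $\varepsilon_2$ is negligible. By \eqref{eq:far} and \eqref{eq:block}, the other points contribute at most $C_Rd^{C+(5-R)/2}$, where $C$ does not depend on $R$. As $R$ is arbitrary, $\varepsilon_2$ is negligible.

\emph{Second bound.} Write $\bar x\in\Z^4$ for the first four coordinates of $x$. By Lemma~\ref{th:green}(iii),
\[
U(x)\le Cd\sum_{y\in\Gamma}(1+|\bar x-\bar y|_\infty)^{-6}.
\]
The sum of $(1+|\bar x-\bar y|_\infty)^{-6}$ over the points $\bar x\in\Z^4$ of a given level is at most $C(1+\Delta)^{-3}$, where $\Delta$ is the distance between that level and the level of $y$. Summing over $y\in\Gamma$ as well gives at most $C(m+1)$.

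Now $(\bar x_k-\bar x_2)/22$ is a multinomial vector with $k-2$ trials and four equally likely outcomes, and it is independent of the first block. Its level is deterministic and its atoms are at most $Ck^{-3/2}$. With \eqref{eq:block} this gives $\varepsilon_k\le d^Ck^{-3/2}$.

The two bounds together give
\[
\sum_{k=2}^N\varepsilon_k\le\varepsilon_2^{1/4}\sum_{k\ge2}\big(d^Ck^{-3/2}\big)^{3/4},
\]
which is negligible. So \eqref{eq:M} yields $M\le2d^C$ for $d$ large, uniformly in $N$ and $\Gamma$. By \eqref{eq:ratio}, $\bbE[Z^2]\le2M/p$ is bounded uniformly in $N$. This proves Proposition~\ref{th:super}, given Lemma~\ref{th:piece}.

\subsubsection{Step 4: The estimate for one piece (proof of Lemma \ref{th:piece})}
We first deal with the weight collected off $\Gamma$. Let $W_0$ be equal to $W$ off $\Gamma$ and to $1$ on $\Gamma$. We claim that
\begin{equation}\label{eq:green-piece}
\sum_{j=i+1}^m\bQ[K_\Gamma(\gamma_j)\,|\,\cF_i]\le\frac Cd .
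\end{equation}
The first $60$ terms are at most $C/d$ each, by \eqref{eq:far}. The piece stays in one level. Hence for $j>i+60$, by \eqref{eq:atoms}, the conditional probability that $\gamma_j$ is within $\ell^1$ distance $10$ of $\Gamma$ is at most $Cm(2d+1)^{10}d^{-30}\le d^{-3}$. At larger distances $K_\Gamma\le Cd^{-3}$, by \eqref{eq:far} with $R=11$. There are at most $d^2$ terms, so \eqref{eq:green-piece} follows.

Since $W_0^2-1\le C\theta K_\Gamma$, we deduce that $\sum_{j>i}\bQ[W_0(\gamma_j)^2-1\,|\,\cF_i]\le1/2$. We now use Khas'minskii's argument \cite{Kh}. The identity
\[
\prod_{j>i}W_0(\gamma_j)^2=1+\sum_{j>i}\big(W_0(\gamma_j)^2-1\big)\prod_{l>j}W_0(\gamma_l)^2
\]
and backward induction on $i$ give
\begin{equation}\label{eq:khas}
\bQ\Big[\prod_{j=i+1}^mW_0(\gamma_j)^2\,\Big|\,\cF_i\Big]\le2 .
\end{equation}

We split the times $i+1,\dots,m$ into \emph{runs}, the maximal intervals spent in $\Gamma$, and \emph{gaps}. If there are $l$ runs, the successive lengths form a pattern
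\[
(t_0,r_1,t_1,\dots,r_l,t_l),\qquad t_0,t_l\ge0,\quad\text{all other entries}\ge1 .
\]
For a fixed pattern we condition successively, starting from the end. The contribution of the pattern is then at most a product with one factor for each run and each gap. The requirement that the first vertex of a run lies in $\Gamma$ is included in the factor of the preceding gap. The factors are as follows.

\emph{Runs.} Each vertex of $\Gamma$ has at most two neighbors in $\Gamma$, and a piece never steps back. So, given its first vertex, a run of length $r$ can be completed in at most two ways. By \eqref{eq:wq} its factor is at most
\begin{equation}\label{eq:alpha}
\alpha(r):=2w(wq)^{r-1}\le4d\,e^{-A(r-1)/(2d)},\qquad\text{and}\qquad\sum_{r\ge1}\alpha(r)\le\frac{16d^2}A .
\end{equation}

\emph{Inner gaps.} In a gap of length $t\ge1$ between two runs, the piece goes from $\Gamma$ to $\Gamma$ in $\tau=t+1\ge2$ steps. Let $\beta(t)$ be the supremum, over all pasts, of the conditional expectation of the product of $W_0$ over the gap, restricted to the event of this return.

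Suppose that $\tau\le60$. The product of $W_0$ is at most $2$. The return point is at distance exactly $\tau$, and a given such point is reached with probability at most $\tau!\,q^\tau$. The number of possible return points is at most $2\tau$ if $\tau\le21$, because $\Gamma$ is straight, and at most $m+1$ otherwise. So $\beta(t)\le Cd^{-2}$.

Suppose that $\tau>60$. The Cauchy--Schwarz inequality, \eqref{eq:khas} and \eqref{eq:atoms} give $\beta(t)\le(Cm\,d^{-30})^{1/2}=Cd^{-14}$. Altogether,
\begin{equation}\label{eq:beta}
\sum_{t=1}^m\beta(t)\le C_1d^{-2},
\end{equation}
with a constant $C_1$ that does not depend on $A$.

\emph{First and last gap.} By \eqref{eq:khas} each has a factor at most $2$, and each has at most $m+1$ possible lengths. If there is no run, the single gap has a factor at most $2$.

We now fix $A:=\max(130,32C_1)$. By \eqref{eq:alpha} and \eqref{eq:beta}, the patterns with $l\ge1$ runs contribute at most
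\begin{equation}\label{eq:geometric}
4(m+1)^2\Big(\frac{16d^2}A\Big)^l\Big(\frac{C_1}{d^2}\Big)^{l-1}\le Cd^6\,2^{-l}.
\end{equation}
Summing over $l$ proves \eqref{eq:piece1}.

For \eqref{eq:piece2} we take $i=0$ and include the condition $\gamma_m=y$ in the last gap. By \eqref{eq:geometric}, the patterns with $l>\sqrt d$ have a negligible contribution. If $l\le\sqrt d$, the $2l+1$ lengths add up to $d^2$, so one of them is at least $d^{5/4}$.

For a run of such a length, $\alpha(r)$ is negligible by \eqref{eq:alpha}. A gap of such a length ends either at $y$, or with a step to one of the at most $m+1$ vertices of $\Gamma$ in the current level. Its factor is negligible by the Cauchy--Schwarz inequality, \eqref{eq:khas} and \eqref{eq:atoms}. There are at most $2l+1$ choices for the position of the long entry and at most $m$ for its value. As in \eqref{eq:geometric}, the sum over the other entries is at most $d^C2^{-l}$. The total is negligible, which proves \eqref{eq:piece2}. \qed

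\appendix

\section{Green function estimates}

These bounds are of a standard kind. We prove them because we need their dependence on $d$.

\begin{lemma}\label{th:green}
For every integer $k\ge1$ there is a constant $C_k$ such that, for $d\ge10$ and $x,y\in\Z^d$:
\begin{enumerate}
\item[(i)] $P^{2k}(x,y)\le(P^{2k}G)(x,y)\le C_kd^{-k}$;
\item[(ii)] $G(x,y)\le C_kd^{-k}$ if $|x-y|_1\ge k$;
\item[(iii)] $G(x,y)\le Cd\,(1+|x-y|_\infty)^{-6}$.
\end{enumerate}
Moreover, for $d$ large, $k\in\{2,3\}$ and every $S$ with $|S|\le d^3$:
\begin{enumerate}
\item[(iv)] $\|P^kG\ind_S\|_2^2\le C|S|\,(\log d/d)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be uniform on $[-\pi,\pi]^d$, with expectation $\langle\cdot\rangle$. The Fourier multiplier of $P$ is $D=d^{-1}\sum_i\cos\zeta_i$. By Hoeffding's inequality, the probability that $|D|\ge t$ is at most $2e^{-dt^2/2}$. In particular $\langle D^{2k}\rangle\le C_kd^{-k}$. Also, $D$ is the average of the analogous means over the subsets of nine coordinates. By convexity, $\langle(1-D)^{-4}\rangle$ is thus at most its value in dimension $9$, which is finite.

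(i) By Fourier inversion and the Cauchy--Schwarz inequality,
\[
(P^{2k}G)(x,y)\le\Big\langle\frac{D^{2k}}{1-D}\Big\rangle\le\langle D^{4k}\rangle^{1/2}\langle(1-D)^{-2}\rangle^{1/2}\le C_kd^{-k}.
\]

(ii) Write $G=\sum_{j<2k}P^j+P^{2k}G$, and let $\ell=|x-y|_1\ge k$. In a path of $j\ge\ell$ steps from $x$ to $y$, $\ell$ steps are prescribed up to their order and the others come in opposite pairs. There are at most $C_jd^{(j-\ell)/2}$ such paths. Hence $P^j(x,y)\le C_jd^{-\ell}$, and we conclude by (i).

(iii) Let $q_t$ be the kernel of the rate one continuous time simple random walk on $\Z$. Then $G(0,x)=d\int_0^\infty\prod_{i=1}^dq_t(x_i)\,\mathrm dt$. For a coordinate of largest modulus, the sixth moment gives $q_t(x_i)\le C(1+t)^3(1+|x|_\infty)^{-6}$. We bound nine other factors by $C(1+t)^{-1/2}$ and the remaining ones by $1$. The resulting integral converges.

(iv) Let $f$ be the Fourier transform of $\ind_S$, so that $\langle|f|^2\rangle=|S|$ and $|f|^2\le d^3|S|$. By Plancherel's identity,
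\[
\|P^kG\ind_S\|_2^2=\big\langle D^{2k}(1-D)^{-2}|f|^2\big\rangle .
\]
Take $t=(24\log d/d)^{1/2}$, which is at most $1/2$ for $d$ large. The region $|D|\le t$ contributes at most $4t^{2k}|S|$. Its complement has probability at most $2d^{-12}$. By the Cauchy--Schwarz inequality it contributes at most $Cd^3|S|\,d^{-6}$.
\end{proof}

\end{document}
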